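\documentclass[11pt,a4paper]{amsart}
\usepackage{mathptmx}
\DeclareMathOperator{\led}{led}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mbf}{\mathbf}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{The Reversal Ratio of a Random Graph Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The reversal ratio $RR(\mbf{P})$ of a poset $\mbf{P}$ is the largest
  proportion of its incomparable pairs on which two linear extensions
  can disagree. Using bipartite expanders, Brightwell and Keller
  constructed arbitrarily large posets with $n$ elements and reversal
  ratio at most $27/\log n$. We give a short proof of this theorem,
  with the constant $17$ and for every sufficiently large $n$. Our
  example is the random graph order with edge probability
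  $(\log n)/n$, and the proof rests on a union bound over its
  down-sets. We also recover the corresponding bounds in terms of
  width and dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L_1$ and $L_2$ be linear extensions of a finite poset $\mbf{P}$.
A pair of elements is \emph{reversed} by $L_1$ and $L_2$ if they put
it in opposite orders, and $\dist(L_1,L_2)$ denotes the number of
reversed (unordered) pairs. The largest value of $\dist(L_1,L_2)$ is
the \emph{linear extension diameter} $\led(\mbf{P})$ of Felsner and
Reuter~\cite{felsner-reuter}. Only incomparable pairs can be reversed,
so $\led(\mbf{P})$ is at most the number $\inc(\mbf{P})$ of unordered
incomparable pairs. When $\mbf{P}$ is not a chain, Brightwell and
Keller~\cite{brightwell-keller} define its \emph{reversal ratio} as
\[
RR(\mbf{P})=\frac{\led(\mbf{P})}{\inc(\mbf{P})}.
\]

How small can this ratio be? It equals $1$ for posets of dimension
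$2$, and the results of Felsner and Massow~\cite{felsner-massow} show
that it is close to $1/2$ for large Boolean lattices. Nevertheless, it
is not bounded away from zero. The main theorem of
\cite{brightwell-keller} provides, for each sufficiently large
multiple $k$ of $3$, a poset of width $k$ with
$n=k\lfloor \log k/\log 10\rfloor$ elements and reversal ratio at most
$27/\log n$. (All logarithms are natural.) That poset is a stack of
bipartite expanders, close to an earlier construction of
Fox~\cite{fox}. The proof establishes the expansion in the
configuration model, with the help of a numerical estimate. It then
iterates the expansion to bound the reversals between each two levels
of the stack.

Brightwell had earlier proposed random graph orders
(see~\cite{albert-frieze,barak-erdos}) as examples with reversal ratio
tending to zero. This idea is reported in \cite{brightwell-keller},
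where it is set aside because good estimates appeared awkward to
obtain. In this paper, we return to it and show that a random graph
order $\mbf{P}_n$ on $n$ elements satisfies
$RR(\mbf{P}_n)\le 17/\log n$ w.h.p., that is, with probability tending
to $1$ as $n\to\infty$. The point is to take a union bound over
down-sets, rather than over linear extensions. Candidate down-sets are
encoded by integer partitions, of which there are very few, and a
linear extension is controlled by a handful of its initial segments.
Neither expanders nor a decomposition into levels is needed.

The whole proof is in Section~\ref{sec:prob}. In
Section~\ref{sec:width}, we deduce examples with exactly the size and
width of those in \cite{brightwell-keller}. Our terminology for posets
is that of Trotter~\cite{trotter}.

\section{Random graph orders have small reversal ratio}\label{sec:prob}

Let $n$ be large and put $p=(\log n)/n$. Form a random graph on
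$[n]=\{1,\dots,n\}$ by making each pair an edge independently with
probability $p$. In the \emph{random graph order} $\mbf{P}_n$, the
element $x$ lies below $y$ if the graph contains an increasing path
from $x$ to $y$. The symbol $<$ will always refer to the usual order
of the integers. This order is a linear extension of $\mbf{P}_n$,
which we call $L_0$.

An \emph{inversion} of a set $D\subseteq[n]$ is a pair $x<y$ with
$x\notin D$ and $y\in D$. Let $s(D)$ be the number of inversions of
$D$. If $D$ is a down-set of $\mbf{P}_n$, then none of its inversions
is an edge, so
\begin{equation}\label{eq:downset}
\Pr(D\text{ is a down-set of }\mbf{P}_n)\le(1-p)^{s(D)}\le e^{-ps(D)}.
\end{equation}

The tools we combine with \eqref{eq:downset} are classical. The
encoding of sets by partitions is the one behind the Gaussian binomial
coefficients \cite[Section~1.7]{stanley}, and our estimate of Euler's
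product comes from the elementary upper bound for the partition
function \cite[Chapter~14]{apostol}. We prove both below. Such
products also appear in work on the linear extensions and posts of
random graph orders by Alon, Bollob\'as, Brightwell and
Janson~\cite{abbj} and by Bollob\'as and
Brightwell~\cite{bollobas-brightwell}. More recently, Gao and
Kumar~\cite{gao-kumar} obtained lower bounds on the dimension of
sparse random orders, in the bipartite case by limiting the number of
pairs that one linear extension can reverse.

\begin{lem}\label{lem:downsets}
  W.h.p., every down-set of $\mbf{P}_n$ has at most $8/p^2$
  inversions.
\end{lem}

\begin{proof}
  For a $t$-element set $D\subseteq[n]$ and $1\le j\le t$, let $m_j$
  count the elements of $[n]\setminus D$ that are smaller than exactly
  $j$ elements of $D$. Then $s(D)=\sum_j jm_j$. The numbers
  $m_1,\dots,m_t$ determine $D$, since $m_j$ is the length of the gap
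  just below the $j$th largest element of $D$. Hence, for any
  $\theta>0$,
  \[
  \sum_{|D|=t}e^{-\theta s(D)}
  \le\prod_{j=1}^{t}\sum_{m\ge0}e^{-\theta jm}
  \le\prod_{j\ge1}\frac{1}{1-e^{-\theta j}}.
  \]
  The logarithm of the last product is
  \[
  \sum_{j\ge1}\sum_{r\ge1}\frac{e^{-\theta jr}}{r}
  =\sum_{r\ge1}\frac{1}{r(e^{\theta r}-1)}
  \le\sum_{r\ge1}\frac{1}{\theta r^2}=\frac{\pi^2}{6\theta}.
  \]
  Now take $\theta=p/2$. If $s(D)>8/p^2$, then
  $e^{-ps(D)}\le e^{-4/p}e^{-\theta s(D)}$. So, by \eqref{eq:downset},
  the probability that some such $D$ is a down-set is at most
  \[
  e^{-4/p}\sum_{t=0}^{n}\sum_{|D|=t}e^{-\theta s(D)}
  \le(n+1)\,e^{(\pi^2/3-4)/p}.
  \]
  This tends to zero, because $\pi^2/3<4$ and $1/p=n/\log n$.
\end{proof}

The denominator of the reversal ratio is handled by the standard count
of increasing paths.

\begin{prop}\label{prop:inc}
  W.h.p., $\inc(\mbf{P}_n)\ge\binom n2-n^2/\sqrt{\log n}$.
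\end{prop}

\begin{proof}
  Each comparable pair is the pair of ends of an increasing path, and
  a given set of $j$ vertices forms such a path with probability
  $p^{j-1}$. The expected number of comparable pairs is therefore at
  most
  \[
  \sum_{j\ge2}\binom nj p^{j-1}\le\frac{(1+p)^n}{p}
  \le\frac{e^{pn}}{p}=\frac{n^2}{\log n},
  \]
  and the claim follows from Markov's inequality.
\end{proof}

For the numerator, we follow \cite{brightwell-keller} in comparing
each linear extension with a reference order. Here $L_0$ serves as the
reference for all of them.

\begin{prop}\label{prop:led}
  W.h.p., $\led(\mbf{P}_n)\le 8n/p=8n^2/\log n$.
\end{prop}

\begin{proof}
  Assume the conclusion of Lemma~\ref{lem:downsets}, and let $L$ be
  any linear extension of $\mbf{P}_n$. Starting from the bottom, cut
  $L$ into blocks of $w=\lceil 4/p\rceil$ consecutive elements, the
  top block possibly being shorter. We count the pairs $x<y$ in which
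  $y$ is below $x$ in $L$.

  At most $n(w-1)/2\le 2n/p$ pairs lie within a block. If $x$ and $y$
  lie in different blocks, then they form an inversion of one of the
  initial segments of $L$ of sizes $w,2w,3w,\dots$, namely the one
  that ends with the block of $y$. There are at most $n/w\le np/4$ of
  these segments. Each is a down-set, so together they have at most
  $(np/4)(8/p^2)=2n/p$ inversions.

  Thus $\dist(L,L_0)\le 4n/p$ for every $L$, and any two linear
  extensions satisfy
  \[
  \dist(L_1,L_2)\le\dist(L_1,L_0)+\dist(L_0,L_2)\le 8n/p.\qedhere
  \]
\end{proof}

Propositions~\ref{prop:inc} and \ref{prop:led} show that w.h.p.\
$RR(\mbf{P}_n)\le(16+o(1))/\log n$, which gives our main result.

\begin{cor}\label{cor:main}
  W.h.p., $RR(\mbf{P}_n)\le 17/\log n$. In particular, for every
  sufficiently large $n$ there is an $n$-element poset with reversal
  ratio at most $17/\log n$.
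\end{cor}

\section{Posets of fixed width or dimension}\label{sec:width}

As in \cite{brightwell-keller}, let $WRR(d)$ and $DRR(d)$ be the
infima of the reversal ratio over posets of width at most $d$ and of
dimension at most $d$, respectively. A poset with $d$ elements has
width at most $d$, and the dimension of a poset is at most its width
(see~\cite{trotter}). So Corollary~\ref{cor:main} yields
\[
DRR(d)\le WRR(d)\le\frac{17}{\log d}
\]
for all sufficiently large $d$, in place of the bound $27/\log d$ in
\cite{brightwell-keller}.

We can also prescribe both the width and the number of elements.

\begin{cor}\label{cor:width}
  For all sufficiently large $k$ and all $m\ge1$, there is a poset
  $\mbf{S}$ with $km$ elements and width exactly $k$ such that
  \[
  RR(\mbf{S})\le\frac{17}{\log k}+\frac{2}{m}.
  \]
\end{cor}

\begin{proof}
  By Proposition~\ref{prop:inc} and Corollary~\ref{cor:main}, there is
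  a $k$-element poset $\mbf{Q}$ with
  $\inc(\mbf{Q})\ge\frac12\binom k2$ and $RR(\mbf{Q})\le17/\log k$.
  Let $\mbf{S}$ be the linear sum of $m-1$ copies of $\mbf{Q}$ and a
  $k$-element antichain, so that each summand lies entirely below the
  next. Then $\mbf{S}$ has $km$ elements and width $k$. Every
  incomparable pair lies within a summand, so
  $\inc(\mbf{S})\ge m\inc(\mbf{Q})$ and
  $\led(\mbf{S})\le(m-1)\led(\mbf{Q})+\binom k2$. Dividing gives
  $RR(\mbf{S})\le RR(\mbf{Q})+2/m$.
\end{proof}

Fix $0<\varepsilon\le1/\log10$ and take
$m=\lfloor\varepsilon\log k\rfloor$. For all sufficiently large $k$,
we obtain a poset $\mbf{S}$ of width $k$, with
$n=k\lfloor\varepsilon\log k\rfloor$ elements, for which
\[
RR(\mbf{S})\le\frac{17+2/\varepsilon+o(1)}{\log k}
\le\frac{10}{\varepsilon\log k}.
\]
The bound in \cite{brightwell-keller} for the same parameters is
$93/(8\varepsilon\log k)$. When $\varepsilon=1/\log 10$, we have
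$17+2/\varepsilon<22$ and $\log n\sim\log k$, so that
$RR(\mbf{S})\le22/\log n$ for large $k$. This recovers the theorem of
Brightwell and Keller in the form stated in Section~\ref{sec:intro}.

\begin{thebibliography}{99}

\bibitem{albert-frieze}
{\sc Albert, M.~H., and Frieze, A.~M.}
\newblock Random graph orders.
\newblock {\em Order 6}, 1 (1989), 19--30.

\bibitem{abbj}
{\sc Alon, N., Bollob\'as, B., Brightwell, G., and Janson, S.}
\newblock Linear extensions of a random partial order.
\newblock {\em Ann. Appl. Probab. 4}, 1 (1994), 108--123.

\bibitem{apostol}
{\sc Apostol, T.~M.}
\newblock {\em Introduction to analytic number theory}.
\newblock Springer-Verlag, New York, 1976.

\bibitem{barak-erdos}
{\sc Barak, A.~B., and Erd\H{o}s, P.}
\newblock On the maximal number of strongly independent vertices in a
  random acyclic directed graph.
\newblock {\em SIAM J. Algebraic Discrete Methods 5} (1984), 508--514.

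\bibitem{bollobas-brightwell}
{\sc Bollob\'as, B., and Brightwell, G.}
\newblock The structure of random graph orders.
\newblock {\em SIAM J. Discrete Math. 10}, 2 (1997), 318--335.

\bibitem{brightwell-keller}
{\sc Brightwell, G., and Keller, M.~T.}
\newblock The reversal ratio of a poset.
\newblock {\em Order 32}, 1 (2015), 43--52. arXiv:1107.2846.

\bibitem{felsner-massow}
{\sc Felsner, S., and Massow, M.}
\newblock Linear extension diameter of downset lattices of
  two-dimensional posets.
\newblock {\em SIAM J. Discrete Math. 25}, 1 (2011), 112--129.

\bibitem{felsner-reuter}
{\sc Felsner, S., and Reuter, K.}
\newblock The linear extension diameter of a poset.
\newblock {\em SIAM J. Discrete Math. 12}, 3 (1999), 360--373.

\bibitem{fox}
{\sc Fox, J.}
\newblock A bipartite analogue of Dilworth's Theorem.
\newblock {\em Order 23}, 2-3 (2006), 197--209.

\bibitem{gao-kumar}
{\sc Gao, P., and Kumar, A.}
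\newblock The dimension of sparse and co-sparse random graph orders.
\newblock arXiv:2504.19029, 2025.

\bibitem{stanley}
{\sc Stanley, R.~P.}
\newblock {\em Enumerative combinatorics, Volume 1}, second edition.
\newblock Cambridge University Press, Cambridge, 2012.

\bibitem{trotter}
{\sc Trotter, W.~T.}
\newblock {\em Combinatorics and partially ordered sets: Dimension theory}.
\newblock Johns Hopkins University Press, Baltimore, MD, 1992.

\end{thebibliography}
\end{document}
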